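\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\sw}{\sqsubseteq}
\newcommand{\nsw}{\not\sqsubseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\down}{{\downarrow}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\sa}{\mathbf{a}}
\newcommand{\sbb}{\mathbf{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[Constants in the Existential Theory of Subwords]{Which Constants Make the Existential Theory of the Subword Ordering Undecidable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Sigma_1$ theory of the subword ordering is decidable without constants and undecidable when all words are constants. We determine, for every finite alphabet and every set of constants, on which side the theory falls. This answers a question of Halfon, Schnoebelen and Zetzsche. For four explicit families of constant sets the theory is in $\NEXP$. For every other set it is undecidable, even with only three variables of unbounded letter alternation.

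In particular, over two or more letters, a single constant $W$ gives undecidability exactly when it contains every letter and either has length at least four or has the form $aba$. Over $\{a,b\}$, the constant $aaab$ suffices to define all recursively enumerable subsets of $a^*$, and no shorter constant does.
\end{abstract}

\maketitle

\section{Introduction}

A word $u$ is a \emph{subword} of $v$, written $u\sw v$, if deleting some letters of $v$ leaves $u$. For instance, $aab\sw abab$, while $baa\nsw abab$. This paper is about solving systems of such constraints, in which some words are given and the others are unknown.

\subsection*{The logic of subwords}
Fix a finite alphabet $A$ and a set $C\subseteq A^*$. Solving subword constraints whose given words lie in $C$ amounts to deciding the existential, or $\Sigma_1$, theory of the structure $(A^*,\sw,(w)_{w\in C})$. Even very short constants add expressive power. Over $A=\{a,b\}$, the formulas
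\[
ab\nsw u \qquad\text{and}\qquad \exists x\colon b\nsw x\wedge x\sw v\wedge x\nsw u
\]
say, respectively, that $u\in b^*a^*$ and that $u$ has fewer $a$'s than $v$.

\subsection*{State of the art}
Without constants, the $\Sigma_1$ theory is decidable~\cite{Kus} and $\NP$-complete~\cite{KS}. Halfon, Schnoebelen and Zetzsche proved that it is undecidable for $C=A^*$ and $|A|\ge2$. Their main theorem \cite[Theorem~3.3]{HSZ} defines every recursively enumerable subset of $a^*$ in the fragment $\Sigma_{1,3}$, where only three variables have unbounded letter alternation. They also showed that two such variables give a decidable fragment.

Less was known about the role of $C$. One constant $a^{m+1}b^{m+2}$, for a large enough $m$, already gives undecidability over $\{a,b\}$, whereas the constants $\eps,a$ do not \cite[Theorems~3.5 and~3.6]{HSZ}. Baumann, Ganardi, Thinniyam and Zetzsche~\cite{BGTZ} later defined all recursively enumerable relations for $|A|\ge3$, again from all constants or from one sufficiently complex constant.

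\subsection*{Objectives of this paper}
The authors of~\cite{HSZ} ask, after their Theorem~3.6, which sets of constants give a decidable theory. We aim at a complete answer. Their reduction counts letters exactly, and with few constants this is impossible. For example, there is a self-embedding of $\{a,b\}^*$ that fixes $aba$ and sends $a^3$ to $a^6$ (Section~\ref{sec-expr}). Undecidability must then be obtained from approximate counting.

\subsection*{Summary of results}
Let $|A|\ge2$. We call $C\subseteq A^*$ \emph{tame} if it is contained in one of the following sets:
\begin{enumerate}[label=(T\arabic*)]
\item $(A\setminus\{m\})^*$, where $m\in A$;
\item $(L\cup\{\eps\})\,\{m,\eps\}\,(R\cup\{\eps\})$, where $A$ is the disjoint union of $\{m\}$ and two possibly empty sets $L,R$;
\item $A\cup\{\eps,ab,ba\}$, where $a,b\in A$ are distinct;
\item $a^*\cup\{b,ab,aab\}$ or $a^*\cup\{b,ba,baa\}$, where $A=\{a,b\}$ and $a$ is either of the two letters.
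\end{enumerate}

\begin{theorem}\label{main}
Let $A$ be a finite alphabet with $|A|\ge2$ and let $C\subseteq A^*$. If $C$ is tame, the $\Sigma_1$ theory of $(A^*,\sw,(w)_{w\in C})$ is in $\NEXP$. Otherwise, already its $\Sigma_{1,3}$ fragment is undecidable.
\end{theorem}

Over one letter the structure is $(\N,\le)$ with constants, whose theory is decidable. Table~\ref{tab} shows some instances of the theorem.

\begin{table}[ht]
\begin{tabular}{c|l|l}
$A$ & in $\NEXP$ & undecidable\\ \hline
$\{a,b\}$ & $\{ab,ba\}$,\quad $a^*\cup\{aab\}$ & $\{aa,bb\}$,\quad $\{aa,ab,ba\}$,\quad $\{aaab\}$\\
$\{a,b,c\}$ & $\{a,b\}^*$,\quad $\{abc\}$,\quad $\{ab,ba,c\}$ & $\{aa,b,c\}$,\quad $\{ab,bc,ca\}$
\end{tabular}
\medskip
\caption{The $\Sigma_1$ theory for some sets of constants.}\label{tab}
\end{table}

A word that contains every letter and lies in a tame set has length at most three. Up to renaming, the words of length at most three with two or more different letters are $ab$, $abc$, $aab$, $baa$ and $aba$. Comparing them with the list above gives the case of one constant.

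\begin{corollary}
For $|A|\ge2$, the $\Sigma_1$ theory of $(A^*,\sw,W)$ is undecidable if and only if $W$ contains every letter of $A$ and either $|W|\ge4$ or $W=aba$ for distinct letters $a,b$.
\end{corollary}

We also show that the definability statement of \cite[Theorem~3.3]{HSZ} holds over $\{a,b\}$ with the single constant $aaab$, and that this length is optimal (Theorem~\ref{expr}).

\subsection*{Related work}
Kuske and Zetzsche~\cite{KZ} obtain decidable $\Sigma_1$ theories by restricting the universe rather than the constants. Like Kuske~\cite{Kus}, they embed arbitrary finite partial orders into the subword ordering, and our decision procedure builds on this idea. From~\cite{HSZ} we take the plan of encoding Diophantine equations and of obtaining multiplication from commuting words. The use of a third letter as a separator also appears in~\cite{BGTZ}. Approximate periodicity is a familiar theme in string algorithms, and words that almost commute for the Hamming distance are studied in~\cite{Gab}. We need a version for a weighted edit distance, which we prove directly.

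\subsection*{Outline of the paper}
Section~\ref{sec-basics} fixes notation. The two halves of Theorem~\ref{main} are proved in Sections~\ref{sec-undec} and~\ref{sec-dec}. Section~\ref{sec-expr} treats definability.

\section{Subwords and their logics}\label{sec-basics}

\subsection*{Subwords}
We write $|w|_c$ for the number of letters $c$ in $w$, and $\down C$ for the set of subwords of words in $C$. A \emph{block} of $w$ is a maximal nonempty factor that is a power of one letter. A subword of $w$ has at most as many blocks as $w$. Mirroring all words is an automorphism of $(A^*,\sw)$. A map $h$ between sets of words is an \emph{order embedding} if $x\sw y\Leftrightarrow h(x)\sw h(y)$.

\subsection*{Logic of subwords}
All formulas in this paper are existential: they are built from literals with $\wedge$, $\vee$ and $\exists$. ``Definable'' always refers to such formulas. Constants are written out as words. When $C$ is infinite, the input to the truth problem is promised to use only constants from $C$.

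\subsection*{Bounding alternations}
We say that a formula is in $\Sigma_{1,j}$ \emph{with bound $N$} if all but $j$ of its variables can be restricted to words with at most $N$ blocks without changing its meaning. As in~\cite{HSZ}, variable names may be reused. There the bounds are imposed on the formula. We ask that they be redundant, so that they cannot stand in for missing constants. We use the following upper bound.

\begin{theorem}[{\cite[Theorem~4.1]{HSZ}}]\label{np}
Let $A=\{a_1,\dots,a_k\}$. Given a $\Sigma_1$ sentence with arbitrary constants and a number $N$ in unary, one can decide in $\NP$ whether the sentence holds with all variables ranging over $(a_1^*\cdots a_k^*)^N$.
\end{theorem}

\subsection*{Naming subwords}
The subwords of a constant need not be definable from it. Adding them as constants nevertheless leaves the truth problem unchanged.

\begin{lemma}\label{naming}
Let $C$ be finite, let $D=\down C$, and let $\bar d$ list $D$. There is a formula $\nu(\bar x)$ with constants from $C$ such that $\nu(\bar d)$ holds and, for every constant-free formula $\varphi(\bar x)$, the sentences $\varphi(\bar d)$ and $\exists\bar x\colon\nu\wedge\varphi$ are equivalent.
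\end{lemma}
\begin{proof}
Start with the formula saying that the variables $\bar x$ are pairwise distinct and that each is a subword of some constant. Its solutions are the tuples $\pi\bar d$, for the permutations $\pi$ of $D$. Let $T_\pi$ be the set of constant-free formulas true at $\pi\bar d$. For every $\pi$ with $T_{\mathrm{id}}\not\subseteq T_\pi$, add a conjunct from $T_{\mathrm{id}}\setminus T_\pi$. Call the result $\nu$.

If $\pi\bar d$ satisfies $\nu$, then $T_{\mathrm{id}}\subseteq T_\pi$. Renaming variables gives $T_{\pi^i}\subseteq T_{\pi^{i+1}}$ for all $i$. Since $\pi$ has finite order, $T_\pi=T_{\mathrm{id}}$.
\end{proof}

Since $\nu(\bar d)$ has fixed witnesses, this translation needs no further variable of unbounded alternation.

\section{Undecidability}\label{sec-undec}

A \emph{system} is a finite set of equations $n_i=1$, $n_i+n_j=n_k$ and $n_in_j=n_k$, with unknowns $n_1,\dots,n_r$ ranging over the positive integers. We use Matiyasevich's theorem in the following form, obtained by shifting the unknowns and naming subterms.

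\begin{theorem}[\cite{Mat}]\label{dprm}
Every recursively enumerable set of positive integers is the set of values of $n_1$ in the solutions of some system. In particular, solvability of systems is undecidable.
\end{theorem}

This section proves the following.

\begin{theorem}\label{undec}
Suppose $C$ is not tame. From a system $\mathcal E$ one can compute a sentence with constants from $C$ that is true if and only if $\mathcal E$ is solvable. These sentences are in $\Sigma_{1,3}$ with a bound independent of $\mathcal E$.
\end{theorem}

There are finitely many sets of the forms (T1)--(T4), so $C$ has a finite subset that is not tame. By Lemma~\ref{naming}, we may work with a finite, downward closed set $D$ of constants that is not tame. In particular $A\subseteq D$. We can therefore express ``$u\in B^*$'' for every $B\subseteq A$, and we can express ``$|u|_c<|v|_c$'' by $\exists x\in c^*\colon x\sw v\wedge x\nsw u$.

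\subsection{Approximate counting}\label{sec-count}

Let $\Lambda=\sum_i k_i|u_i|_c$ be a linear form with integer coefficients. A formula \emph{enforces} $\Lambda>0$ if it implies $\Lambda>0$ and there is a constant $\gamma$ such that it holds whenever $\Lambda$ and all $|u_i|_c$ are at least $\gamma$. The letter $c$ is \emph{measurable} if $\Lambda>0$ can be enforced whenever $\sum_i k_i=0$. It is \emph{additive} if both $|u|_c+|v|_c<|w|_c$ and $|w|_c<|u|_c+|v|_c$ can be enforced.

\begin{lemma}\label{four}
If $|u|_c+|u'|_c<|v|_c+|v'|_c$ can be enforced, then $c$ is measurable. In particular, additive letters are measurable.
\end{lemma}
\begin{proof}
Repeating variables, write the given inequality as $\sum_{i=1}^r|u_i|_c<\sum_{i=1}^r|v_i|_c$. Quantify $z_0,\dots,z_r\in c^*$ with $z_r=z_0$ and enforce $|z_{i-1}|+|u_i|_c<|z_i|+|v_i|_c$ for each $i$. Summing gives the inequality. Conversely, suppose it holds with difference at least $r\gamma$. Take $z_0$ long and $|z_i|=|z_{i-1}|+|u_i|_c-|v_i|_c+\gamma$ for $0<i<r$. For the second claim, place the length of a word $w\in c^*$ between the two sums.
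\end{proof}

\begin{lemma}\label{additive}
Let $p,q$ be letters different from $c$ such that $q^*c^*$ and $c^*p^*$ are definable. Then $c$ is additive in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $p=q$ and $pp\in D$;
\item $p\ne q$ and $q^*p^*$ is definable;
\item $p=q$ and $p$ is additive.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y=q^\mu c^i$, $y'=c^jp^\nu$ and any word $x$, we have
\begin{align}
y\sw x\ \wedge\ y'\sw x\ \wedge\ q^\mu p^\nu\nsw x&\implies i+j\le|x|_c,\label{low}\\
y\nsw x\ \wedge\ y'\nsw x\ \wedge\ q^\mu p^\nu\sw x&\implies |x|_c<i+j.\label{up}
\end{align}
In \eqref{low}, the shortest prefix of $x$ containing $q^\mu$ overlaps the shortest suffix containing $p^\nu$, so $c^i$ and $c^j$ embed into disjoint parts of $x$. In \eqref{up}, write $x=x_1x_2$ with $q^\mu\sw x_1$ and $p^\nu\sw x_2$. Then $|x_2|_c<i$ and $|x_1|_c<j$.

We need formulas $\chi^-(x,y,y')$ and $\chi^+(x,y,y')$ that imply $q^\mu p^\nu\nsw x$ and $q^\mu p^\nu\sw x$, respectively. For each we give $\mu=\nu\ge1$ and a word $g\in\{p,q\}^*$, containing both $q^\mu$ and $p^\nu$, such that the formula holds whenever $x\in c^*gc^*$.
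\begin{enumerate}[label=(\roman*)]
\item Let $\chi^-$ be $p\sw y\wedge p\sw y'\wedge pp\nsw x$, with $\mu=1$ and $g=p$. Let $\chi^+$ be $pp\nsw y\wedge pp\nsw y'\wedge pp\sw x$, with $\mu=1$ and $g=pp$.
\item Let $\chi^-$ be $\exists z\in q^*p^*\colon |z|_q<|y|_q\wedge|z|_p<|y'|_p\wedge z\nsw x$, with $\mu=2$ and $g=ppqq$. For $\chi^+$, reverse both inequalities and require $z\sw x$, with $\mu=1$ and $g=qqpp$.
\item Let $\chi^-$ enforce $|x|_p<|y|_p+|y'|_p$, with $\mu$ large and $g=p^\mu$. Let $\chi^+$ enforce the reverse inequality, with $\mu$ large and $g=p^{3\mu}$.
\end{enumerate}
Now quantify $x$, $y\in q^*c^*$ and $y'\in c^*p^*$ in each of
\begin{gather*}
y\sw x\wedge y'\sw x\wedge\chi^-\wedge|u|_c<|y|_c\wedge|v|_c<|y'|_c\wedge|x|_c<|w|_c,\\
y\nsw x\wedge y'\nsw x\wedge\chi^+\wedge|y|_c<|u|_c\wedge|y'|_c<|v|_c\wedge|w|_c<|x|_c.
\end{gather*}
By \eqref{low} and \eqref{up}, these imply the two required inequalities. When counts and differences are large, the first formula holds with $i=|u|_c+1$, $j=|v|_c+1$ and $x=c^jgc^i$. The second holds with $i=|u|_c-1$, $j=|v|_c-1$ and $x=c^{j-1}gc^{i-1}$.
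\end{proof}

The language $q^*p^*$ is definable if $pq\in D$. It is enough that the two letters occur in the right positions of different constants.

\begin{lemma}\label{order}
Let $p\ne q$, and suppose $pp',q'q\in D$ for letters $p'\ne p$ and $q'\ne q$. Then $q^*p^*$ is definable.
\end{lemma}
\begin{proof}
If $p'=q$ or $q'=p$, then $pq\in D$. So assume $p',q'\notin\{p,q\}$. There is a satisfiable formula $\zeta(z)$ implying that $z\in\{p',q'\}^*$ and that some $q'$ occurs in $z$ at or before some $p'$. If $p'=q'$, take $z=p'$. Otherwise, require that $z\in\{p',q'\}^*$ have subwords $z_1\nsw z_2$ such that $z_1$ has fewer occurrences of each of $p',q'$ than $z_2$. This fails if $z\in p'^*q'^*$, and it holds for $z=(q'p')(p'p'q'q')$.

For $u\in\{p,q\}^*$, membership in $q^*p^*$ is now equivalent to
\[
\exists y,z\colon\zeta(z)\wedge u\sw y\wedge z\sw y\wedge q'q\nsw y\wedge pp'\nsw y .
\]
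Indeed, in such a $y$ every $q$ precedes every $q'$ and every $p$ follows every $p'$, so $pq\nsw y$. Conversely, for $u=q^ip^j$ take $y=q^izp^j$.
\end{proof}

Next suppose $pp\in D$ and $c\ne p$. A word is \emph{marked} if it contains exactly one $p$, which is a definable property. The constants may not tell left from right, so we fix an orientation with parameters. A \emph{$c$-frame} is a pair $(\ell,r)$ of incomparable words in $c^*pc^*$. There is exactly one side of $p$ on which $\ell$ has more $c$'s than $r$. For a marked word $z$, let $\lambda_c(z)$ count the $c$'s on that side of its $p$, and $\rho_c(z)$ those on the other side. The \emph{standard} frames are the pairs $(c^Hp,pc^H)$.

\begin{lemma}\label{square}
Let $pp\in D$ and $c\ne p$. Consider the inequalities
\[
\lambda_c(z)+\rho_c(z')<|u|_c\qquad\text{and}\qquad\lambda_c(z)+\rho_c(z')>|u|_c
\]
for marked words $z,z'$. Each is implied by a formula with the frame as parameter. For standard frames with $H$ large enough, that formula holds whenever the inequality holds with difference at least $3$ and $z,z'$ have at least two $c$'s on each side. Moreover, $c$ is measurable.
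\end{lemma}
\begin{proof}
We omit the index $c$ of $\lambda$ and $\rho$. Consider
\[
\exists y,y'\in c^*pc^*\colon\ y\sw\ell\wedge y\sw z'\wedge y\nsw z\ \wedge\ y'\sw r\wedge y'\sw z\wedge y'\nsw\ell .
\]
Here $\lambda(y')\le\lambda(r)<\lambda(\ell)$, so $\rho(z)\ge\rho(y')>\rho(\ell)\ge\rho(y)$. Thus $y\nsw z$ gives $\lambda(z)<\lambda(y)\le\lambda(z')$. Conversely, if $\lambda(z)<\lambda(z')$ and $\rho(z)\ge1$, the formula holds in a large standard frame with $y=c^{\lambda(z')}p$ and $y'=pc$. Exchanging $\ell$ and $r$ compares values of $\rho$ in the same way.

For the first inequality, require a word $x\in c^*pc^*$ with $\lambda(z)<\lambda(x)$, $\rho(z')<\rho(x)$ and $|x|_c<|u|_c$. For the second, reverse these three comparisons.

To enforce $|u|_c+|u'|_c<|v|_c+|v'|_c$, quantify a frame and $z,z'\in c^*pc^*$ with
\[
|u|_c<|z|_c,\quad |u'|_c<|z'|_c,\quad \lambda(z)+\rho(z')<|v|_c,\quad \lambda(z')+\rho(z)<|v'|_c .
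\]
Summing gives the inequality. Suppose the four counts and the difference are at least $8$. Then some $2\times2$ matrix over $\N$ has row sums $|u|_c-3$, $|u'|_c-3$ and column sums at most $|v|_c-7$, $|v'|_c-7$. Adding $2$ to its entries gives suitable rows $(\lambda(z),\rho(z))$ and $(\rho(z'),\lambda(z'))$. Now apply Lemma~\ref{four}.
\end{proof}

The last tool gives exact counts. It adapts step~2 in the proof of \cite[Theorem~3.3]{HSZ}.

\begin{lemma}\label{succ}
If $aaab\in D$, then ``$|u|_a=|v|_a+k$'' is definable for each integer $k$.
\end{lemma}
\begin{proof}
For $y,y'\in b^*a^*$, let $\psi(y,y')$ be
\[
\exists x\colon aaab\nsw x\wedge y\sw x\wedge y'\nsw x\wedge|y'|_b<|x|_b .
\]
Such an $x$ has at most two $a$'s before its last $b$ and fewer than $|y'|_a$ after it. Hence $|y|_a\le|y'|_a+1$. For $i\ge1$, the word $x=b^jaabba^{i-1}$ shows that $\psi(b^ja^{i+1},b^{j+1}a^i)$ holds. Therefore
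\[
\exists y_0,\dots,y_3\in b^*a^*\colon |u|_a<|y_0|_a\wedge\bigwedge_{j<3}\psi(y_j,y_{j+1})\wedge|y_3|_a<|v|_a
\]
implies $|u|_a\le|v|_a+1$. The converse holds when $|v|_a\ge2$, with $y_j=b^ja^{|v|_a+2-j}$. The cases $|v|_a\le1$ are expressed with the constants $a,aa,aaa$. Adding $|v|_a<|u|_a$ defines the relation for $k=1$. Composing it with itself and its converse gives every $k$.
\end{proof}

\begin{lemma}\label{cases}
It suffices to prove Theorem~\ref{undec} in the following three cases, where $a,b$ are distinct letters:
\begin{enumerate}[label=(\Roman*)]
\item $b^*a^*$ is definable and $a,b$ are measurable;
\item $pp\in D$ for a third letter $p$;
\item $aaab\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $D$ contains the square of a letter. If $|A|\ge3$, we are in case~(II). So let $A=\{a,b\}$ and $aa\in D$.
\begin{itemize}
\item If $ab,ba\in D$, then $b$ is additive by Lemma~\ref{additive}(i), and then $a$ is additive by Lemma~\ref{additive}(iii). This is case~(I), using only the constants $\down\{aa,ab,ba\}$.
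\item If $bb\in D$, quantify two distinct words that contain $a$ and $b$ but neither $aa$ nor $bb$. They are $ab$ and $ba$ in some order. Mirroring exchanges them and fixes $\eps,a,b,aa$, so they can replace the constants $ab,ba$ of the previous item.
\item Otherwise, up to mirroring, $D\subseteq a^*\cup a^*b$. Since (T4) does not apply, $aaab\in D$.
\end{itemize}

Now suppose that no word of $D$ repeats a letter. Draw an edge from $p$ to $q$ whenever $pq\in D$. Assume that no letter, except possibly one letter $m$, has both an incoming and an outgoing edge. Then (T2) applies, with $L$ the set of letters other than $m$ that have an outgoing edge. Hence two distinct letters $a,b$ have edges of both kinds, and Lemma~\ref{order} defines $a^*b^*$ and $b^*a^*$.

Since (T3) does not apply, a third letter $c$ lies on an edge. By Lemma~\ref{order}, either $a^*c^*$ and $b^*c^*$ are definable, or $c^*a^*$ and $c^*b^*$ are. Lemma~\ref{additive}(ii), with $(q,p)=(a,c)$ or $(c,a)$, shows that $b$ is additive. Then $a$ is additive by Lemma~\ref{additive}(iii), and we are in case~(I).
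\end{proof}

By Lemma~\ref{square}, $b$ is measurable in all three cases, and $a$ is measurable in cases~(I) and~(II). Note also that every witness chosen in this subsection has a bounded number of blocks.

\subsection{Approximate staircases}

Fix integers $s,t\ge1$ and put $\sa=a^s$, $\sbb=b^t$. Give the letter $a$ weight $1/s$ and the letter $b$ weight $1/t$. For $w\in\{a,b\}^*$, let $\|w\|$ be its total weight and let $\Psi(w)=(|w|_a,|w|_b)$. On $\mathbb R^2$ we use the norm $\|(i,j)\|=|i|/s+|j|/t$.

Let $d(u,v)$ be the least total weight of insertions and deletions that turn $u$ into $v$. It equals $\|u\|+\|v\|-2\|w\|$ for a heaviest common subword $w$. This is a metric with $\|\Psi(u)-\Psi(v)\|\le d(u,v)$ and
\[
d(u_1u_2,v)=\min_{v=v_1v_2}\bigl(d(u_1,v_1)+d(u_2,v_2)\bigr).
\]

\begin{lemma}\label{commute}
If $d(\sa\sbb x,x\sa\sbb)\le\delta<1$, then $\|\Psi(x)-n(s,t)\|\le(n+2)\delta$ for some $n\in\N$.
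\end{lemma}
\begin{proof}
Put $p=p_0=\sa\sbb$ and $x_0=x$. We construct factorizations $x=p_1\cdots p_kx_k$ with
\[
d(p,p_k)+d(p_kx_k,x_kp)\le\delta .
\]
Given one, write $x_kp=qx'$ with $d(p_kx_k,x_kp)=d(p_k,q)+d(x_k,x')$. Then $d(p,q)+d(x_k,x')\le\delta$, and in particular $q\ne\eps$. If $q$ is a prefix of $x_k$, continue with $p_{k+1}=q$ and $x_k=qx_{k+1}$. The invariant is kept because $x'=x_{k+1}p$.

Eventually $q$ is longer than $x_k$. Then $p=uv$ with $q=x_ku$ and $x'=v$, so
\[
d(uv,vu)\le d(uv,x_ku)+d(x_k,v)\le\delta .
\]
If $\|u\|\le1$, then $u=a^i$ and $vu=a^{s-i}b^ta^i$. A common subword of $uv$ and $vu$ either has no $b$ or has at most $s-i$ letters $a$. Its weight is thus at most $2-\|u\|$, and so $\|u\|\le\delta/2$. Otherwise $\|v\|\le1$, and symmetrically $\|v\|\le\delta/2$. Hence $\Psi(x_k)$ is within $2\delta$ of $(s,t)$ or of $(0,0)$. Each $\Psi(p_i)$ is within $\delta$ of $(s,t)$, so we can take $n=k+1$ or $n=k$.
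\end{proof}

We cannot express concatenation, but four words suffice to force approximate commutation. For integers $M,N$, define words $F_k,L_k$ and vectors $V_k$ as follows. The last column shows the intended word when $(M,N)=n(s,t)$. It has first block $F_k$, last block $L_k$ and vector $V_k$.
\[
\begin{array}{c|ccc|c}
k&F_k&L_k&V_k&\text{intended word}\\ \hline
1&\sa&\sbb&(M,N)&(\sa\sbb)^n\\
2&\sbb&\sa&(M,N)&(\sbb\sa)^n\\
3&\sbb&\sbb&(M,N+t)&\sbb(\sa\sbb)^n\\
4&\sa&\sa&(M+s,N)&(\sa\sbb)^n\sa
\end{array}
\]
Put $\mathcal Z_k=\{0,\ \Psi(F_k),\ V_k-\Psi(L_k),\ V_k\}$. Measurability controls only differences of counts, so the next lemma allows unknown offsets $P$ and $T$.

\begin{lemma}\label{stair}
There is an absolute integer constant $\kappa_0\ge1$ with the following property. Let $4M>3s$, $4N>3t$ and $0\le\delta\le1/\kappa_0$. Let $w_1,\dots,w_4\in\{a,b\}^*$ and $P,T\in\mathbb R^2$ be such that
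\begin{enumerate}[label=(\alph*)]
\item $w_1$ and $w_2$ are subwords of both $w_3$ and $w_4$;
\item $\|\Psi(w_k)-T-V_k\|\le\delta$ for each $k$;
\item for each $k$ and $Z\in\mathcal Z_k$, some prefix $u$ of $w_k$ has $\|\Psi(u)-P-Z\|\le\delta$.
\end{enumerate}
Then $\|(M,N)-n(s,t)\|\le\kappa_0n\delta$ for some integer $n\ge1$.
\end{lemma}
\begin{proof}
All constants in the $O$-notation are absolute, and we may assume that $\delta$ is small. Since $\|V_k\|\ge3/2$, the prefixes for $Z=0$ and $Z=V_k$ are the shortest and the longest of those in~(c). Cutting at them gives $w_k=u_kx_kv_k$ with
\[
\Psi(u_k)=P+O(\delta),\qquad\Psi(x_k)=V_k+O(\delta),\qquad\Psi(v_k)=T-P+O(\delta).
\]
Moreover, $x_k$ has a prefix with vector $\Psi(F_k)+O(\delta)$ and a suffix with vector $\Psi(L_k)+O(\delta)$.

We claim that $d(x_3,\sbb x_1)=O(\delta)$. Write $x_3=gx'$ with $\Psi(g)=\Psi(\sbb)+O(\delta)$, so that $d(g,\sbb)=O(\delta)$. Fix an embedding of $w_1$ into $w_3$. Let $y$ be the prefix of $x_1$ that is mapped into $u_3g$, and $y'$ the suffix of $x_1$ that is mapped into $v_3$.

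If $y\ne\eps$, then $u_1y\sw u_3g$, so the $a$'s of $y$ weigh $O(\delta)$. Hence $y$ is shorter than the prefix of $x_1$ with vector $\Psi(\sa)+O(\delta)$, and its $b$'s weigh $O(\delta)$ too. If $y'\ne\eps$, then $y'v_1\sw v_3$, so $\|y'\|=O(\delta)$. The rest of $x_1$ is a subword of $x'$, and $\|x'\|=\|x_1\|+O(\delta)$. Thus $d(x_1,x')=O(\delta)$, which proves the claim.

The same argument, with the letters exchanged, the direction reversed, or both, shows that $d(x_4,\sa x_2)$, $d(x_3,x_2\sbb)$ and $d(x_4,x_1\sa)$ are $O(\delta)$. So consecutive words in the sequence
\[
\sa\sbb x_1,\quad\sa x_3,\quad\sa x_2\sbb,\quad x_4\sbb,\quad x_1\sa\sbb
\]
are at distance $O(\delta)$. Lemma~\ref{commute} gives $\|(M,N)-n(s,t)\|=O((n+2)\delta)$. Finally, $n\ne0$ because $\|(M,N)\|\ge3/2$.
\end{proof}

\subsection{The $\Sigma_{1,3}$ fragment}

We fix two variables $o_a\in a^*$ and $o_b\in b^*$ as origins and write $[x]_c=|x|_c-|o_c|$ and $[x]=([x]_a,[x]_b)$. A \emph{$c$-number} is a variable $x$ over $c^*$, which we identify with the integer $[x]_c$. If $c$ is measurable, any strict homogeneous linear inequality between values $[x]_c$ can be enforced. In case~(III) we set $o_a=\eps$.

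\begin{proposition}\label{gadget}
In cases \textup{(I)} and \textup{(II)} there are integers $\kappa,\gamma\ge1$ and a formula $G(s,M,e;t,N,f)$, in the origins, $a$-numbers $s,M,e$ and $b$-numbers $t,N,f$, such that:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item If $G$ holds, then all six numbers are positive and some integer $n\ge1$ satisfies
\[
|M/s-n|+|N/t-n|\le n\cdot\min\{1/2,\ \kappa(e/s+f/t)\}.
\]
\item For all $n\ge1$, $G(s,ns,e;t,nt,f)$ holds provided that $|o_a|,e,s/e$ and $|o_b|,f,t/f$ are at least $\gamma$. The witnesses for all but three variables have a bounded number of blocks.
\end{enumerate}
In case \textup{(III)} the same holds with the fixed values $s=1$ and $e=0$, and without the conditions on $o_a$, $e$ and $s/e$.
\end{proposition}
\begin{proof}
For two vectors, let $\approx$ mean that the first coordinates differ by less than $e$ and the second by less than $f$. In case~(III), the first coordinates are instead required to be equal. We build $G$ in steps.

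\smallskip
\emph{Step 1: the words.} The formula enforces $0<f$, $12\kappa_0f<t$ and $3t<4N$, and the same inequalities for $e,s,M$. In case~(III) the latter are replaced by $M\ge1$. It quantifies $a$-numbers $T_a,Q_a$, $b$-numbers $T_b,Q_b$, and words $w_1,\dots,w_4\in\{a,b\}^*$ that satisfy Lemma~\ref{stair}(a). It enforces
\[
[w_k]\approx(T_a,T_b)+V_k .
\]
In case~(III) we fix $T_a=Q_a=0$. Every condition on first coordinates then equates a count with a constant or with $M$ plus a constant, and Lemma~\ref{succ} expresses it.

For each $k$ and $Z=(Z_a,Z_b)\in\mathcal Z_k$, put $I=Q_a+(V_k)_a-Z_a$ and $J=Q_b+Z_b$. The next two steps add a condition that yields a factorization $w_k=uv$ with
\begin{equation}\label{cut}
\bigl||v|_a-I-\omega_a\bigr|\le2e,\qquad\bigl||u|_b-J-\omega_b\bigr|\le2f,
\end{equation}
where $\omega_a,\omega_b$ do not depend on $k$ or $Z$.

\smallskip
\emph{Step 2: factorizations in cases \textup{(I)} and \textup{(III)}.} Require words $y=b^ja^i$ and $y'=b^{j'}a^{i'}$ with
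\[
i<i',\quad j<j',\quad y\sw w_k,\quad y'\nsw w_k,\quad[y]\approx(I,J),\quad[y']\approx(I,J).
\]
In case~(III), the last condition is $[y']\approx(I+1,J)$. Take the factorization $w_k=uv$ with the longest $u$ such that $|u|_b<j'$ and $|v|_a\ge i$. Since $y\sw w_k$, it exists and $|u|_b\ge j$. If we had $|v|_a\ge i'$, then by maximality $v$ would begin with the $j'$-th $b$ of $w_k$, giving $y'\sw w_k$. So $i\le|v|_a<i'$, and \eqref{cut} holds with $\omega_c=|o_c|$.

\smallskip
\emph{Step 3: factorizations in case \textup{(II)}.} Quantify an $a$-frame, a $b$-frame and a marked word $z_0$, common to all $k$ and $Z$. For each $k$ and $Z$, require a marked word $z$ with $w_k\sw z$, $[z]\approx[w_k]$ and
\[
\bigl(\lambda_a(z_0)+\rho_a(z)-|o_a|,\ \ \lambda_b(z)+\rho_b(z_0)-|o_b|\bigr)\approx(I,J).
\]
To impose this, use Lemma~\ref{square} to place each coordinate on the left between two auxiliary numbers, and enforce that these are within $e$ of $I$, respectively within $f$ of $J$.

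The letter $p$ of $z$ induces a factorization $w_k=uv$. Each factor lacks fewer than $e$ letters $a$ and fewer than $f$ letters $b$ of the corresponding side of $z$. Mirroring all words, including the frames, preserves the conditions listed in Steps~1 and~3. So we may assume that $\lambda_b$ counts on the left. If $\rho_a$ counts on the right, we obtain \eqref{cut}.

Otherwise we obtain \eqref{cut} with $|u|_a$ in place of $|v|_a$. Compare the prefixes of $w_1$ for $Z=0$ and $Z=V_1$. Since $M>4e$ and $N>4f$, the first has more $a$'s and fewer $b$'s than the second. This is impossible.

\smallskip
\emph{Step 4: proof of \textup{(G1)}.} By \eqref{cut} and Step~1, $|u|_a=|w_k|_a-|v|_a$ is within $3e$ of $Z_a$ plus a number independent of $k$ and $Z$. Thus Lemma~\ref{stair} applies with $\delta=3(e/s+f/t)\le1/(2\kappa_0)$. This gives (G1) with $\kappa=3\kappa_0$.

\smallskip
\emph{Step 5: proof of \textup{(G2)}.} Let $o=o_ao_b$ and $T_c=|o_c|$. Put $w_k=ox_ko$, where $x_k$ is the intended word. For $Z\in\mathcal Z_k$, write $w_k=uv$ with $\Psi(u)=\Psi(o)+Z$. In Step~2 take $Q_c=0$, $(i,j)=(|v|_a,|u|_b)$ and $(i',j')=(i+1,j+1)$. In Step~3 take $Q_c=|o_c|$, $z_0=opo$, $z=upv$, large standard frames, and auxiliary numbers $I\pm3$, $J\pm3$.

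Every enforced inequality on $b$-counts then holds with difference at least $f-3$, and its counts are at least $|o_b|$. The same is true for $a$, with $e$ and $o_a$. So $G$ holds if $\gamma$ is large.

Only the words $w_k$ and the words $z$ of Step~3 have unboundedly many blocks. Let $\theta_k$ collect the conditions on $w_k$ other than Lemma~\ref{stair}(a). After quantifying the shared parameters, write this part of $G$ as
\[
\exists w_1,w_2\colon\theta_1(w_1)\wedge\theta_2(w_2)\wedge\bigwedge_{k=3,4}\exists w\colon w_1\sw w\wedge w_2\sw w\wedge\theta_k(w).
\]
Each $\theta_k$ needs one word $z$ at a time, for which it reuses one of the names $w_1,w_2,w$ other than its argument.
\end{proof}

The error in (G1) grows with $n$. We now use $G$ itself to keep the errors small compared with the unknown solution.

\begin{proof}[Proof of Theorem~\ref{undec}]
Let $\mathcal E$ have $r$ unknowns, and let $\Gamma$ be a large integer depending only on $\kappa$. The sentence quantifies the origins, $a$-numbers $s,e,e',M_1,\dots,M_r$ and $b$-numbers $t,f,f',N_0,\dots,N_r$. It is the conjunction of the following, where the inequalities are enforced:
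\begin{enumerate}
\item $G(e,s,e';t,N_0,f)$ and $G(e,s,e';f,t,f')$;
\item $G(s,M_i,e;t,N_i,f)$ and $\Gamma N_i<N_0$, for $1\le i\le r$;
\item $|N_i-t|<f$, for each equation $n_i=1$;
\item $|N_i+N_j-N_k|<f$, for each equation $n_i+n_j=n_k$;
\item $G(s,M_i,e;N_j,N_k,f)$, for each equation $n_in_j=n_k$.
\end{enumerate}
In case~(III), set $s=1$ and $e=0$, and replace the triple $(e,s,e')$ in item~(1) by $(1,M_0,0)$ for a new $a$-number $M_0$.

Suppose the sentence is true, and put $\nu=N_0/t$. By (G1), the two ratios in an instance of $G$ differ by a factor of at most $3$. Item~(1) therefore gives $e/s\le3/\nu$ and $f/t\le9/\nu$. Hence
\[
\delta:=\kappa(e/s+f/t)\le12\kappa/\nu .
\]
Let $n_i$ be the integer that (G1) provides for item~(2). Then $n_i\le2N_i/t<2\nu/\Gamma$, and so
\begin{equation}\label{round}
|M_i/s-n_i|+|N_i/t-n_i|\le n_i\delta\le\eta,\qquad\text{where }\eta=24\kappa/\Gamma .
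\end{equation}
Also $f/t\le\delta\le\eta$. Items~(3) and~(4) thus give $|n_i-1|\le2\eta$ and $|n_i+n_j-n_k|\le4\eta$.

In item~(5) we have $N_j\ge t/2$, so both $M_i/s$ and $N_k/N_j$ are within $2n\delta$ of some integer $n\ge1$. With \eqref{round}, this gives $N_k/N_j=n_i(1+O(\delta))$. Multiplying by $N_j/t=n_j(1+O(\delta))$ and comparing with $N_k/t=n_k(1+O(\delta))$ yields
\[
n_in_j=n_k(1+O(\delta))=n_k+O(\eta),
\]
with absolute constants. For $\Gamma$ large, all these errors are less than $1$. The integers $n_i$ therefore solve $\mathcal E$.

Conversely, given a solution, choose an integer $\nu\ge\max\{\gamma,2\Gamma n_1,\dots,2\Gamma n_r\}$ and long origins. Put
\[
e'=f'=\gamma,\quad e=f=\gamma^2,\quad s=t=\nu\gamma^2,\quad N_0=\nu t,\quad M_i=n_is,\quad N_i=n_it .
\]
In case~(III), keep $o_a=\eps$, $s=1$ and $e=0$, and put $M_0=\nu$. All instances of $G$ hold by (G2). The remaining inequalities hold with difference at least $f$, which suffices after enlarging $\gamma$. The instances of $G$ can share their three unbounded variable names, and the bound for the other variables does not depend on $\mathcal E$.
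\end{proof}

\section{Decidability and complexity}\label{sec-dec}

\begin{theorem}\label{dec}
Let $C$ be tame. Every true $\Sigma_1$ sentence $\varphi$ with constants from $C$ has witnesses with at most $2^{|\varphi|^{O(1)}}$ blocks. Hence the truth problem is in $\NEXP$.
\end{theorem}

The second claim follows from the first by Theorem~\ref{np}. For the first, put $\varphi$ in prenex form. In each case we choose a set $D$ of polynomial size that contains the constants of $\varphi$. Let $X$ consist of $D$ and of the values in a satisfying assignment, and let $n=|X|$. It suffices to find an order embedding $X\to A^*$ that fixes $D$ pointwise and whose values have few blocks.

\subsection{Rebuilding a solution}

We erase most letters of the words in $X$ and stretch the others. This may create unwanted subword relations. For some words, called thick, we destroy these by inserting a signature. The other words, called thin, have so simple a shape that we can check them directly.

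\begin{lemma}\label{sig}
Let $q,n\ge1$, let $B=2q$, and let $c_i\ne d_i$ be letters for $1\le i\le n$. Put
\[
z_i=\bigl(c_i^{B^{2i}}d_i^{B^{2i}}\bigr)^{B^{n+1-i}} .
\]
Then $z_i$ is not a subword of any product of at most $q$ factors, each of which is a power of a letter or a word $z_j$ with $j\ne i$.
\end{lemma}
\begin{proof}
The word $z_i$ has $k=B^{n+1-i}\ge2q$ periods. In an embedding, at most $q-1$ periods are split between factors. So some factor contains at least $(k-q+1)/q>B^{n-i}$ whole periods. A power of a letter contains none. For $j>i$, the word $z_j$ has at most $2B^{n-i}$ blocks, which is too few. For $j<i$, its length is at most $2B^{n+i}$, which is the length of only $B^{n-i}$ periods.
\end{proof}

Let $g\colon X\to A^*$ be monotone. It will be the identity except for (T3). An \emph{occurrence} is a position in $g(x)$ for a specified $x\in X$. For all $x\sqsubset y$ in $X$, fix an embedding of $g(x)$ into $g(y)$. The \emph{descendants} of an occurrence in $g(x)$ are its images along the chains $x=x_0\sqsubset\dots\sqsubset x_l$ in $X$, where $l\ge0$. There are at most $2^n$ such chains.

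We shall specify the following data:
\begin{itemize}
\item a set of \emph{kept} occurrences, closed under descendants, such that the kept letters of each $g(x)$ form a word with at most $N$ blocks;
\item a division of $X$ into \emph{thin} and \emph{thick} words;
\item for each thick $x$, a kept occurrence in $g(x)$, called its \emph{anchor}, with letter $c_x$, and a letter $d_x\ne c_x$.
\end{itemize}
Lemma~\ref{sig} with $q=N+n2^{n+1}$ gives a signature $z_x\in\{c_x,d_x\}^*$ for each thick $x$. Put $E=n2^{n+1}(2q)^{2n+1}$. Only then do we choose \emph{weights}: positive integers attached to the occurrences that do not decrease along the fixed embeddings.

The word $h(y)$ is obtained from $g(y)$ as follows. Erase the occurrences that are not kept. Replace each kept occurrence by as many \emph{copies} as its weight. After these copies, \emph{insert} the words $z_x$ for all thick $x$ from whose anchor the occurrence descends, in a fixed order of $X$.

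\begin{lemma}\label{rebuild}
The map $h$ is monotone. Each $h(y)$ has at most $E$ inserted letters and at most $N+2E$ blocks. If $x$ is thick and $h(x)\sw h(y)$, then $x\sw y$.
\end{lemma}
\begin{proof}
The word replacing an occurrence is a subword of the word replacing its image under a fixed embedding. So $h$ is monotone. At most $n2^n$ signatures are inserted into $h(y)$, each of length at most $2(2q)^{2n+1}$, which gives the bounds. If $x$ is thick and $x\nsw y$, then $h(y)$ is a product of at most $q$ powers of letters and signatures other than $z_x$. Hence $z_x\nsw h(y)$, while $z_x\sw h(x)$.
\end{proof}

We will always have $N\le2^{|\varphi|^{O(1)}}$, so the number of blocks is as required. If $D$ is downward closed, it remains to check:
\begin{enumerate}[label=(H\arabic*)]
\item if $x\in X\setminus D$ is thin and $h(x)\sw h(y)$, then $x\sw y$;
\item if $y\in X\setminus D$, then $h(y)\notin D$, and $y$ and $h(y)$ have the same subwords in $D$.
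\end{enumerate}
Indeed, resetting $h$ to the identity on $D$ then gives an order embedding.

Except for (T3), we keep all occurrences of one letter $m$, together with the descendants of at most $s$ chosen \emph{seeds}. Each word then has at most $Q=s2^n$ kept letters other than $m$, and we take $N=2Q+1$. The occurrences of $m$ get weight $K=E+Q+1$. The following fact explains this choice.

\begin{fact}\label{rounding}
Let $\sigma_K$ replace each $m$ by $m^K$. If $\sigma_K(u)$ is a subword of a word obtained from $\sigma_K(v)$ by inserting fewer than $K$ letters $m$, then $u\sw v$.
\end{fact}
\begin{proof}
Map the letters other than $m$ as in the given embedding. A factor of $v$ with $j$ letters $m$ has fewer than $K(j+1)$ of them after stretching and insertion, so it receives at most $j$ letters $m$ of $u$.
\end{proof}

\subsection{A missing letter: the sets (T1)}

Let $D$ be the set of constants of $\varphi$. The \emph{size} of a word is its number of letters other than $m$. Let $k_0\ge1$ bound the lengths of the constants, and put $k_{i+1}=n2^nk_i$. One of the intervals $(k_i,k_{i+1}]$ with $0\le i\le n$ contains no size of a word in $X$. Put $k=k_i$. Words of size at most $k$ are thin. The others are thick and have size greater than $n2^nk$.

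Match each thin word greedily, from left to right, against each $y\in X$, as far as possible. Call an occurrence of a letter other than $m$ \emph{busy} if one of these matchings uses it. Each word has at most $nk$ busy occurrences. The maps along chains are injective, so each thick $x$ has an occurrence of a letter other than $m$ with no busy descendant. Take it as the anchor, with $d_x=m$.

The seeds are the anchors and all occurrences of letters other than $m$ in thin words, so $s\le nk$. Letters other than $m$ get weight $1$. No thick word lies below a thin word $x$, so $h(x)=\sigma_K(x)$. In particular, $h$ fixes $D$.

Suppose $h(x)\sw h(y)$ with $x$ thin. Let $y'$ arise from $y$ by repeating every descendant of an anchor $E+1$ times. Then $h(y)$ is a subword of a word obtained from $\sigma_K(y')$ by inserting at most $E$ letters $m$. Fact~\ref{rounding} gives $x\sw y'$. The greedy matching of $x$ against $y$ skips the repeated occurrences, so on $y'$ it skips all their repetitions. Hence $x\sw y$. With Lemma~\ref{rebuild}, $h$ is an order embedding.

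\subsection{One middle letter: the sets (T2)}

Let $D$ be the whole set in (T2). Below, $\ell$ ranges over $L$ and $r$ over $R$. A word $x$ is thick if it has a subword $\ell c$ with $c\ne\ell$ or a subword $cr$ with $c\ne r$. Its anchor is such an occurrence of $c$, and $d_x$ is $\ell$ or $r$ accordingly. The thin words have the form $r^im^j\ell^k$, where factors may be absent.

The \emph{rank} of an occurrence of $\ell$ is the number of $\ell$'s at or after it. The rank of an occurrence of $r$ is the number of $r$'s at or before it. Embeddings do not decrease ranks, so we may give weight $K^i$ to the occurrences of rank $i$. The seeds are the anchors and, in every word, the first occurrence of each $\ell$ and the last occurrence of each $r$. Thus $s\le n(|A|+1)$.

For (H1), let $x=r^im^j\ell^k$ and $h(x)\sw h(y)$. If $k\ge1$, then $h(x)$ ends with at least $K^k$ letters $\ell$. In $h(y)$, at most $E+QK^{k-1}<K^k$ letters $\ell$ are inserted or are copies of occurrences of rank less than $k$. So the embedding uses a copy of an $\ell$ of rank at least $k$. Likewise, if $i\ge1$, it uses a copy of an $r$ of rank at least $i$. Between these copies, or the ends of the word if they are absent, lie at least $Kj$ letters $m$. Fewer than $K$ of them are inserted. So $y$ has at least $j$ letters $m$ there, and $x\sw y$.

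For (H2), note that $h(y)$ repeats a letter when $y\ne\eps$, so $h(y)\notin D$. All letters of a word $w\in D$ are kept, so $w\sw y$ implies $w\sw h(w)\sw h(y)$.

Conversely, fix an embedding of $w\in D$ into $h(y)$. Send each letter of $w$ to the occurrence of $y$ whose replacement contains its image. This respects letters unless the image is a letter $d_x$ of an inserted $z_x$. If $d_x=\ell$, the letter is the first one of $w$. We send it instead to the first $\ell$ of $y$, which precedes every descendant in $y$ of the anchor of $x$. If $d_x=r$, we symmetrically use the last $r$ of $y$. The resulting map respects letters and is nondecreasing. It is injective because $w$ repeats no letter. Hence $w\sw y$.

\subsection{Two opposite constants: the sets (T3)}

Let $D=A\cup\{\eps,ab,ba\}$. The thin words are those in $a^*b^*\cup b^*a^*$ and the powers of letters. Write $\bar x$ for the projection of $x$ to $\{a,b\}$. A projection is \emph{mixed} if it has both $ab$ and $ba$ as subwords. Let $Y$ be the set of projections of words in $X$ that are not mixed.

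Here we reduce the number of blocks before rebuilding. Let $H$ bound the lengths of the words in $X$. Put $\theta_i=3^{H-i}$ for $0\le i\le H$, and
\[
\alpha(0)=\beta(0)=0,\qquad\alpha(i)=3\theta_0-2\theta_i,\qquad\beta(i)=(2n+1)^i\qquad(1\le i\le H).
\]
On $Y$, define $g_0(a^ib^j)=a^{\alpha(i)}b^{\beta(j)}$ and $g_0(b^ja^i)=b^{\beta(j)}a^{\alpha(i)}$. This is an order embedding, since $\alpha$ and $\beta$ are strictly increasing.

For a mixed projection $u$, we obtain $g_0(u)$ from a row of $3\theta_0-\theta_{|u|_a}$ letters $a$ by adding at most $2n$ \emph{markers}:
\begin{itemize}
\item for each subword $a^ib^j\in Y$ of $u$ with $j\ge1$, a factor $b^{\beta(j)}$ with exactly $\theta_i$ letters $a$ to its right;
\item for each subword $b^ja^i\in Y$ of $u$ with $j\ge1$, a factor $b^{\beta(j)}$ with exactly $\theta_i$ letters $a$ to its left.
\end{itemize}
The row has more than $2\theta_0$ letters. Passing to a larger mixed projection thus only adds markers and lengthens the row in the middle.

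We claim that $v\sw u\Leftrightarrow g_0(v)\sw g_0(u)$ for $v\in Y$ and mixed $u$. By symmetry let $v=a^ib^j\ne\eps$. If $j=0$, the right side says $\theta_{|u|_a}\le2\theta_i$, which means $|u|_a\ge i$. Let $j\ge1$. If $v\sw u$, the marker for $v$ is preceded by at least $\alpha(i)$ letters $a$.

Conversely, suppose $g_0(v)\sw g_0(u)$. Since $2n\beta(j-1)<\beta(j)$, some marker $b^{\beta(j')}$ with $j'\ge j$ is preceded by at least $\alpha(i)$ letters $a$. If $i=0$, this already gives $v\sw u$. Otherwise fewer than $2\theta_i<\theta_{i-1}$ letters $a$ follow the marker. It therefore belongs to a subword $a^{i'}b^{j'}$ of $u$ with $i'\ge i$. This proves the claim.

Put $g(x)=g_0(\bar x)\prod_{c\ne a,b}c^{|x|_c}$, with the letters $c$ in a fixed order. Then $g$ is monotone, $g(x)$ has the same set of letters as $x$, and $g(x)\sw g(y)$ implies $x\sw y$ for thin $x$. Keep all occurrences, so that $N=4n+|A|$ suffices, and give all of them weight $K=E+1$. If $\bar x$ is mixed, let $c_x=a$ and $d_x=b$. Any other thick $x$ contains a letter $d_x\notin\{a,b\}$ and a letter $c_x\ne d_x$. In both cases the anchor is any occurrence of $c_x$.

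For (H1), embed $h(x)$ into $h(y)$. Since $K>E$, there is an $i\le K$ such that no $i$-th copy of an occurrence in $g(x)$ is mapped to an inserted letter. These copies are at least $K$ positions apart, so their images are copies of distinct occurrences. Thus $g(x)\sw g(y)$, and $x\sw y$ if $x$ is thin.

For (H2), $h(y)$ has the same set of letters as $y$ and repeats a letter. If $\bar y$ is mixed, then $g_0(\bar y)$ begins and ends with $a$ and has a marker for $b\in Y$, so $ab,ba\sw h(y)$. Otherwise no word below $y$ has a mixed projection. The projection of $h(y)$ then differs from $\bar y$ only in the lengths of its blocks.

\subsection{Powers of one letter: the sets (T4)}

By mirroring, we may take $D=\{\eps,a,\dots,a^k,b,ab,aab\}$ with $k\ge2$. Here $m=b$. Call a word \emph{wide} if it is not in $D$ and has the subword $aab$.

We first arrange that no wide word in $X$ has a factor $aa$. Choose $K_0$ larger than all lengths in $X$. Apply $\sigma_{K_0}$ to the words in $X\setminus D$, and in the wide ones also insert a $b$ after every $a$. This map is monotone on $X\setminus D$, since words above wide words are wide. It reflects the order by Fact~\ref{rounding}. It changes neither the number of $a$'s nor the presence of $b$, $ab$ and $aab$ as subwords, and its values lie outside $D$. So we may replace $X\setminus D$ by its image.

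Let $H$ exceed all lengths in the new set $X$. The \emph{rank} of an occurrence of $a$ is the number of $a$'s at or after it. The occurrence is \emph{light} if it is the first $a$ of its word or has rank at most $k$, and \emph{heavy} otherwise. The \emph{level} of a heavy occurrence of rank $i$ is $Hi+j$, where $j$ is the number of $b$'s before the \emph{preceding} $a$. Embeddings send heavy occurrences to heavy ones and decrease neither $i$ nor $j$. Light occurrences get weight $1$, and those of level $\lambda$ get weight $K^\lambda$.

The thick words are the wide words with more than $k+1$ letters $a$. The anchor is the second $a$, and $d_x=b$. The seeds are the light occurrences and the second $a$ of each word, so $s\le n(k+2)$. Words above thick words are thick, so nothing is inserted into thin words.

For (H1), let $x\notin D$ be thin and write $x=x'a^e$, where $x'$ does not end in $a$. Either $x$ is wide with at most $k+1$ letters $a$, or $x'$ has at most one $a$. In both cases $x'$ has no factor $aa$ and all its $a$'s are light. So $h(x)=\sigma_K(x')a^{e'}$ for some $e'$.

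Fix an embedding of $h(x)$ into $h(y)$. Each $a$ of $h(y)$ \emph{stems} from the occurrence of $a$ in $y$ whose replacement contains it. If $Kj$ letters $b$ separate two $a$'s in $h(y)$, then at least $j$ letters $b$ separate the occurrences they stem from. The same holds between an $a$ and either end of the word. Hence $x'\sw y$, which settles the case $e=0$. Moreover, if the image of a letter of $a^{e'}$ stems from an occurrence $o$, then $x'$ embeds into $y$ before $o$. So $x\sw y$ follows if some such $o$ has rank at least $e$.
\begin{itemize}
\item Suppose $|x|_a\le k+1$. Then $e'=e$. The occurrences of rank less than $e$ in $y$ are light and receive no insertion, so they supply fewer than $e$ letters. Hence some $o$ has rank at least $e$.
\item Suppose $|x|_a>k+1$. Then the second $a$ of $x$ lies in $a^e$ and is heavy, say of level $\lambda$. As $e'\ge K^\lambda>E+QK^{\lambda-1}$, some $o$ is heavy of level at least $\lambda$. If $x'$ contains an $a$, then $\lambda\ge He$ and $o$ has rank at least $e$. Otherwise $x'=b^j$ and $\lambda=H(e-1)+j$. If $o$ has rank less than $e$, then the preceding $a$ has rank $e$ and comes after at least $j$ letters $b$. Again $x\sw y$.
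\end{itemize}

For (H2), let $y\notin D$. Then $h(y)$ has a subword $bb$ or $a^{k+1}$, so $h(y)\notin D$. All letters of a word $w\in D$ are kept, so $w\sw y$ implies $w\sw h(y)$. For the converse, if $|y|_a\le k$, then $|h(y)|_a=|y|_a$, which settles the powers of $a$. A wide $y$ already contains $b$, $ab$ and $aab$. Any other $y$ lies in $b^*\{\eps,a\}b^*a^*$, and $h$ changes only the lengths of its $b$-blocks and of a final $a$-block. This creates none of these three subwords.

This completes the proof of Theorem~\ref{dec}, and with it that of Theorem~\ref{main}.

\section{Expressiveness}\label{sec-expr}

In case~(III) the reduction represents the unknowns exactly. This gives the definability theorem of~\cite{HSZ} with a shortest possible constant.

\begin{theorem}\label{expr}
Let $W=aaab$. For every recursively enumerable $S\subseteq\N$, the language $\{a^k\mid k\in S\}$ is definable in $\Sigma_{1,3}$ over $(\{a,b\}^*,\sw,W)$. No word $W$ of length at most three has this property, even for the full $\Sigma_1$ fragment.
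\end{theorem}
\begin{proof}
The partial order $\down\{aaab\}$ is the product of a four-element chain and a two-element chain, so it has no nontrivial automorphism. We can therefore define its eight elements by listing their order relations and equating the largest with $W$.

Take a system for $S\setminus\{0\}$ from Theorem~\ref{dprm}. Use the formula of case~(III) in the proof of Theorem~\ref{undec}, leaving $M_1$ free. Since $s=1$ and $\eta<1$, inequality~\eqref{round} gives $M_1=n_1$. Since $o_a=\eps$, the formula defines $\{a^k\mid k\in S\setminus\{0\}\}$. If $0\in S$, add a disjunct for $\eps$.

Now let $|W|\le3$. If $W$ has a factor $aa$, then $a^*\cup\{W\}$ is tame. By Theorem~\ref{dec}, every subset of $a^*$ definable from $W$ is then decidable.

Otherwise, let $F$ consist of the subwords of $W$ and the words with at most one $a$. This set is downward closed, and $aa$ is the only possible member with a factor $aa$. Let $\mu$ fix $F$ and replace each $a$ by $aa$ in all other words. For $y\notin F$, we have $\mu(y)\notin F$, and $y$ and $\mu(y)$ have the same subwords in $F$. With Fact~\ref{rounding}, this shows that $\mu$ is an order embedding. It fixes $W$, so it preserves existential formulas with the constant $W$. Since $\mu(a^3)=a^6$, the language $\{a^3\}$ is not definable.
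\end{proof}

\section{Conclusion}

The $\Sigma_1$ theory of the subword ordering with constants from $C$ is decidable exactly when $C$ is tame. In that case, true sentences have witnesses with at most exponentially many blocks. In every other case, three variables of unbounded alternation suffice for undecidability, which is optimal by~\cite{HSZ}.

We leave two questions open. The first is the exact complexity for tame sets, where the problem is $\NP$-hard and in $\NEXP$. The second is which sets of constants define all recursively enumerable subsets of $a^*$. The constant $aba$ shows that this is a strictly stronger property than undecidability.

\end{document}
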